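\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dd}{\,{\rm d}}

\begin{document}

\title{How to Prove Energy Dissipation for Time-Fractional Phase-Field Equations by Completing a Square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For the time-fractional Allen--Cahn and Cahn--Hilliard equations, Quan, Tang and Yang proved that a weighted time average of the energy is dissipative when the weight satisfies a monotonicity condition. Their proof, like the shorter ones of Li, Quan and Xu, factorizes a singular kernel and shows that it is positive definite. We give a proof that uses no positive definite kernels. The inverse of a rescaled Abel integral is a positive combination of differences, and the theorem follows by completing one square. The argument treats all the weights at once, covers the fractional energy law as well, and gives explicit dissipation rates.
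\end{abstract}

{\bf AMS: } 35R11, 26A33, 74A50

\section{Introduction}

Fractional time derivatives describe processes, such as subdiffusion, whose evolution depends on their whole past \cite{MK}. In a gradient flow this memory spoils the usual energy argument, since the velocity need not point in the direction of the current force.

This paper deals with the time-fractional phase-field equations
\begin{equation}\label{eq:pf}
\partial_t^\alpha\phi=\gamma\,\mathcal G\mu,\qquad
\mu=-\varepsilon^2\Delta\phi+F'(\phi)\qquad\mbox{in }\Omega\times(0,T],
\end{equation}
on a periodic box $\Omega\subset\mathbb R^d$. Here $0<\alpha<1$, the constants $\gamma,\varepsilon$ are positive, and $F$ is a double-well potential. The choice $\mathcal G=-1$ gives the Allen--Cahn model and $\mathcal G=\Delta$ gives the Cahn--Hilliard model. The Caputo derivative and the classical energy are
\begin{equation}
\partial_t^\alpha\phi(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{\phi'(s)}{(t-s)^\alpha}\dd s,
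\qquad
E(t)=\int_\Omega\Bigl(\frac{\varepsilon^2}2|\nabla\phi|^2+F(\phi)\Bigr)\dd x.
\end{equation}

In \cite{TYZ}, Tang, Yu and Zhou proved that $E(t)\le E(0)$. Decreasing functionals that add a memory term to $E$ were constructed in \cite{LTZ,FKW,QTWY}. For general semiconvex energies, Fritz \cite{Fritz} showed by an example that $E$ itself can increase. In \cite{QTY}, Quan, Tang and Yang introduced the average
\begin{equation}\label{eq:Ew}
E_\omega(t)=\int_0^1\omega(\theta)E(\theta t)\dd\theta,
\qquad \omega\ge0,\quad\int_0^1\omega(\theta)\dd\theta=1.
\end{equation}
Their main theorem \cite[Theorem 3.1]{QTY} states that $E_\omega'\le0$ whenever
\begin{equation}\label{eq:g}
g(\theta):=\omega(\theta)\,\theta^{1-\alpha}(1-\theta)^\alpha\quad\mbox{is nonincreasing on }(0,1).
\end{equation}
They also proved the fractional energy law $\partial_t^\alpha E\le0$, which Du, Yang and Zhou \cite{DYZ} had observed numerically.

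The earlier proofs of the main theorem that we know all establish that the symmetric extension of $\omega(\theta)\theta(\theta-\eta)^{-\alpha}$, $\eta<\theta$, is a positive definite kernel. In \cite{QTY}, the kernel is factorized, the signs of three derivatives of one factor are checked, and a criterion based on a Cholesky decomposition is combined with the Schur product theorem. In \cite[Theorem 1.1]{LQX}, Li, Quan and Xu obtained such a criterion by repeated integration by parts for regularized kernels, keeping the factorization and the three sign checks. The shortest argument known to us is also theirs \cite[Section 4]{LQX}, and is written for constant $g$. After the factorization and a logarithmic change of variable, it expands $(1-e^{-|x-y|})^{-\alpha}$ in a power series and uses the positivity of the Fourier transform of $e^{-|x|}$. P\'olya's criterion is given there as an alternative.

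The purpose of this work is to prove the theorem without studying that kernel. We take $v=t^\alpha\partial_t^\alpha\phi$ as the unknown. Then $\partial_t\phi$ is a positive combination of the differences $v(t)-v(rt)$, $0<r<1$, and the only inequality needed is
\begin{equation}\label{eq:square}
2g_1\langle v_1,v_1-v_0\rangle-\bigl(g_1\|v_1\|^2-g_0\|v_0\|^2\bigr)
=g_1\|v_1-v_0\|^2+(g_0-g_1)\|v_0\|^2\ge0
\end{equation}
for vectors $v_0,v_1$ and numbers $g_0\ge g_1\ge0$. The requirement $g_0\ge g_1$ is exactly the hypothesis \eqref{eq:g}. No kernel factorization, product theorem, infinite series or Fourier transform enters.

Completing a square inside a fractional derivative is a well-known device; see C\'ordoba and C\'ordoba \cite{CC}, Zacher \cite{Zacher} and Alikhanov \cite{Alikhanov}. The use closest to ours is by Liao, Tang and Zhou \cite{LTZ}, who applied it to the derivative of order $1-\alpha$ of $\mu$ to obtain their variational energy law for the Allen--Cahn model. What we add is the factor $t^\alpha$ in the unknown, which lets the device reach every weight satisfying \eqref{eq:g}.

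Section \ref{sect2} contains an inversion formula and the inequality that follows from it. The dissipation of $E_\omega$ is deduced in Section \ref{sect3}, and the fractional energy law in Section \ref{sect4}. Section \ref{sect5} concludes.

\section{A result on the Abel integral}\label{sect2}

Let $H$ be a real Hilbert space. For functions on $(0,1]$ with values in $H$ or in $\mathbb R$, set
\begin{equation}\label{eq:VD}
Vu(\theta)=\theta^\alpha\int_0^\theta\frac{u(\eta)}{(\theta-\eta)^\alpha}\dd\eta,
\qquad
Dv(\theta)=\frac1\theta\int_0^1\bigl(v(\theta)-v(r\theta)\bigr)k'(r)\dd r,
\end{equation}
where
\[
k(r)=\frac1{\Gamma(\alpha)\Gamma(1-\alpha)}\Bigl(\frac r{1-r}\Bigr)^{1-\alpha}.
\]
Note that $k'>0$ and that $V$ preserves inequalities between real functions. The following lemma is a form of the classical inversion formulas of Abel and Marchaud \cite{SKM}. We need it only for polynomials.

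\begin{lemma}[Inversion by differences]\label{lem:inv}
If $u$ and $v$ are polynomials and $v(0)=0$, then $Vu$ is a polynomial vanishing at $0$, and
\[
DVu=u,\qquad VDv=v.
\]
\end{lemma}

\begin{proof}
Let $n\ge1$ and let $B$ be the Beta function. We have $V[\theta^{n-1}]=B(n,1-\alpha)\,\theta^n$. On the other hand, $D[\theta^n]=\theta^{n-1}/B(n,1-\alpha)$, because
\[
\int_0^1(1-r^n)k'(r)\dd r=n\int_0^1r^{n-1}k(r)\dd r
=\frac{nB(n+1-\alpha,\alpha)}{\Gamma(\alpha)\Gamma(1-\alpha)}=\frac1{B(n,1-\alpha)}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:abel}
Let $g:(0,1]\to[0,\infty)$ be nonincreasing, and let $u:(0,1]\to H$ be continuous and integrable. Then
\begin{equation}\label{eq:key}
2\int_0^1\frac{g(\theta)}{(1-\theta)^\alpha}\,\langle u(\theta),Vu(\theta)\rangle\dd\theta\ \ge\ g(1)\,\|Vu(1)\|^2,
\end{equation}
provided that the integral is finite when $u$ is replaced by the real function $\|u\|$.
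\end{theorem}

\begin{proof}
Suppose first that $u$ and $g$ are polynomials, and put $v=Vu$, so that $Dv=u$. In \eqref{eq:square}, let $g_1,v_1$ be the values of $g,v$ at $\theta$, and let $g_0,v_0$ be their values at $r\theta$. Integration against $\theta^{-1}k'(r)\dd r$ gives
\begin{equation}\label{eq:pointwise}
2g\,\langle v,u\rangle\ \ge\ D\bigl[g\|v\|^2\bigr]\qquad\mbox{on }(0,1].
\end{equation}
Apply $V$ and evaluate at $\theta=1$. Since $VD[g\|v\|^2]=g\|v\|^2$, the result is \eqref{eq:key}.

The general case follows by approximation. For $0<\delta<1$, the functions $u\mathbf 1_{[\delta,1]}$ and $g(\max\{\theta,\delta\})$ are bounded on $[0,1]$ and continuous almost everywhere. The Bernstein polynomials of a bounded function obey the same bound and converge at its points of continuity. They also preserve nonnegativity, monotonicity and the value at $1$; see \cite[Chapter 1]{Lorentz}. By dominated convergence, \eqref{eq:key} therefore holds for these two functions. This is \eqref{eq:key} for $u$ and $g$ with all integrals starting at $\delta$. These integrals converge absolutely by hypothesis, so we may let $\delta\to0$.
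\end{proof}

\begin{remark}
Up to a constant factor, $Dv$ is the Riemann--Liouville derivative of order $1-\alpha$ of $\theta^{-\alpha}v$. That derivative annihilates $\theta^{-\alpha}$, which is why only differences of $v$ appear in \eqref{eq:VD}. This explains the factor $\theta^\alpha$ in $V$.
\end{remark}

\section{Dissipation of the weighted energy}\label{sect3}

Let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ now refer to $L^2(\Omega)$, for scalar or vector fields. Define
\begin{equation}
(\psi,m)=
\begin{cases}
(\partial_t\phi,\ \mu)&\mbox{Allen--Cahn},\\
(\nabla(-\Delta)^{-1}\partial_t\phi,\ \nabla\mu)&\mbox{Cahn--Hilliard}.
\end{cases}
\end{equation}
In the second case mass is conserved, so $\partial_t\phi$ has mean zero and $\psi$ is well defined. As in \cite{QTY}, solutions are taken to be regular enough for the chain rule $E'=\int_\Omega\mu\,\partial_t\phi\dd x$ to hold for $t>0$. For both models, the chain rule and equation \eqref{eq:pf} give
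\begin{equation}\label{eq:flow}
E'(t)=\langle\psi(t),m(t)\rangle,\qquad
\int_0^t\frac{\psi(s)}{(t-s)^\alpha}\dd s=-\gamma\,\Gamma(1-\alpha)\,m(t).
\end{equation}

In \cite{QTY}, the solution is assumed to be continuously differentiable in time. We allow in addition the usual singularity at $t=0$, and assume throughout that
\begin{equation}\label{eq:reg}
\psi\in C((0,T];L^2(\Omega)),\qquad\|\psi(t)\|\le Ct^{\alpha-1}.
\end{equation}
For $F(\phi)=\frac14(1-\phi^2)^2$ and $d\le3$, this is known for initial data in $H^2$ (Allen--Cahn) and for mean-zero initial data in $H^4$ (Cahn--Hilliard) \cite[Theorem 1.2]{LQX}.

By \eqref{eq:flow} and \eqref{eq:reg}, $\|m\|$ is bounded and $|\theta E'(\theta t)|\le C't^{\alpha-1}$ for $0<\theta\le1$. We may thus differentiate \eqref{eq:Ew} under the integral sign. With $g$ as in \eqref{eq:g}, this gives
\begin{equation}\label{eq:Ewder}
E_\omega'(t)=\int_0^1\frac{g(\theta)}{(1-\theta)^\alpha}\,\theta^\alpha E'(\theta t)\dd\theta.
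\end{equation}
We can now prove the theorem of Quan, Tang and Yang, together with a rate.

\begin{theorem}\label{thm:main}
Let the weight in \eqref{eq:Ew} satisfy \eqref{eq:g}, and put $g(1)=\lim_{\theta\uparrow1}g(\theta)$. Then, for both models \eqref{eq:pf},
\begin{equation}\label{eq:main}
E_\omega'(t)\le-\frac\gamma2\,\Gamma(1-\alpha)\,g(1)\,t^{\alpha-1}\|m(t)\|^2\le0,\qquad0<t\le T.
\end{equation}
\end{theorem}

\begin{proof}
Fix $t$, and put $u(\theta)=\psi(\theta t)$ and $a=\gamma\,\Gamma(1-\alpha)\,t^{\alpha-1}$. By \eqref{eq:flow},
\begin{equation}\label{eq:scaled}
Vu(\theta)=-a\,\theta^\alpha m(\theta t),\qquad
\langle u(\theta),Vu(\theta)\rangle=-a\,\theta^\alpha E'(\theta t).
\end{equation}
Theorem \ref{thm:abel} applies, since $\|u\|\,V[\|u\|]=O(\theta^{2\alpha-1})$ by \eqref{eq:reg}, and $g(\theta)(1-\theta)^{-\alpha}\theta^{2\alpha-1}=\omega(\theta)\theta^\alpha$ is integrable. In view of \eqref{eq:Ewder} and \eqref{eq:scaled}, it states that $-2aE_\omega'(t)\ge g(1)\,a^2\|m(t)\|^2$, which is \eqref{eq:main}.
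\end{proof}

The growth bound in \eqref{eq:reg} served only to justify \eqref{eq:Ewder} and the absolute convergence of the integrals. The two examples of \cite{QTY}, normalized to have integral one, are obtained as follows.

\begin{corollary}
\begin{itemize}
\item[(i)] For $\omega(\theta)=\theta^{\alpha-1}(1-\theta)^{-\alpha}/B(\alpha,1-\alpha)$, the function $g$ is constant, and
\[
E_\omega'(t)\le-\frac{\gamma\,t^{\alpha-1}}{2\,\Gamma(\alpha)}\,\|m(t)\|^2.
\]
\item[(ii)] For $\omega(\theta)=\alpha\theta^{\alpha-1}$, the function $g(\theta)=\alpha(1-\theta)^\alpha$ is decreasing, and $E_\omega'(t)\le0$.
\end{itemize}
\end{corollary}

Part (i) is a counterpart of the law $E'=-\gamma\|m\|^2$ for $\alpha=1$. This rate could also be extracted from the constant term of the series in \cite[Section 4]{LQX}.

\section{Fractional derivative of the energy}\label{sect4}

The second dissipation law of Quan, Tang and Yang \cite[Theorem 4.1]{QTY} comes from another choice of $g$ in Theorem \ref{thm:abel}.

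\begin{theorem}\label{thm:frac}
For both models \eqref{eq:pf},
\begin{equation}\label{eq:frac}
\partial_t^\alpha E(t)\le-\frac\gamma2\,\|m(t)\|^2\le0,\qquad0<t\le T.
\end{equation}
\end{theorem}

\begin{proof}
Keep $u$ and $a$ as in \eqref{eq:scaled}, and take $g(\theta)=\theta^{-\alpha}$. Theorem \ref{thm:abel} applies because $\theta^{\alpha-1}(1-\theta)^{-\alpha}$ is integrable, and it yields
\[
\frac a\gamma\,\partial_t^\alpha E(t)=\int_0^1\frac{E'(\theta t)}{(1-\theta)^\alpha}\dd\theta\le-\frac a2\,\|m(t)\|^2.\qedhere
\]
\end{proof}

For the Allen--Cahn model, \eqref{eq:frac} can also be obtained by fractional integration of the variational energy law in \cite{LTZ}.

\section{Conclusion}\label{sect5}

Both dissipation laws of \cite{QTY} follow from the Beta integral in Lemma \ref{lem:inv} and the square \eqref{eq:square}. The proof also accounts for each part of the condition on the weight, written as $\theta\omega(\theta)=\theta^\alpha(1-\theta)^{-\alpha}g(\theta)$. The factor $\theta^\alpha$ turns the inverse of the Abel integral into a combination of differences. The factor $(1-\theta)^{-\alpha}$ is the kernel with which that inverse is undone. The monotonicity of $g$ makes the remainder in \eqref{eq:square} nonnegative.

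The general criteria for positive definiteness in \cite{QTY,LQX} have other uses and are not reproved here, as the dissipation laws do not require them. Since only \eqref{eq:flow} and \eqref{eq:reg} were used, Theorems \ref{thm:main} and \ref{thm:frac} hold for any time-fractional gradient flow in a Hilbert space with this regularity.

\end{document}
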